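\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BUP}{\mathrm{BUP}}
\newcommand{\BSU}{\mathrm{BSU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\T}{\mathbb{T}}
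\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The Homology of Equivariant $\MSU$ and $\MU\lr{6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every abelian compact Lie group $A$, we determine the homology of the genuine $A$-spectra $\MSU_A$ and $\MU\lr6_A$ in all oriented theories.
It is flat over the coefficients and represents $\Theta^2$-structures, respectively cubical structures, on the associated equivariant formal group.
We deduce a classification of the ring maps from these spectra to even periodic oriented $A$-spectra, extending the theorem of Ando--Hopkins--Strickland from the trivial group to $A$.
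\end{abstract}

\maketitle

\section{Introduction}

Ando, Hopkins, and Strickland \cite{AHS01} showed that for $k\leq 3$, the complex oriented homology of $\BU\lr{2k}$ is the ring of functions on a scheme of symmetric cocycles.
Their theorem turns the classification of $\MSU$- and $\MU\lr6$-orientations into a question about formal groups, and it underlies their work on the Witten genus.
This article proves its equivariant version.

Both sides of that version have long been defined.
Equivariant formal groups are due to Cole, Greenlees, and Kriz \cite{CGK00}.
The spaces $\BU\lr{2k}_A$ come from Greenlees' equivariant connective $K$-theory \cite{G04}.
Ando and Greenlees \cite{AG11} studied these spaces and the Thom spectrum $\MU\lr6_A$ for the circle group: they described Borel cohomology and constructed an orientation of rational elliptic cohomology.
Genuine, integral homology is understood for $k\leq 1$.
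There, Groenjes \cite{Gro26} recently corrected the calculation of \cite{CGK02} by showing that one has to invert a \emph{coaugmentation class} for every character; for finite $A$, see also \cite[Prop.~23.3]{S11}.
We know of no description by cocycles for $k=2$, and of no calculation for $k=3$, for any nontrivial group.

\subsection{Cocycles on Equivariant Formal Groups}
Throughout, $A$ is an abelian compact Lie group, $A^*$ is its character group written additively, and $\bP$ is the projective space of a complete $A$-universe.
A \emph{periodic oriented $A$-spectrum} is a commutative ring $E$ in the homotopy category of genuine $A$-spectra, together with a ring map $\MUP_A\to E$ from periodic homotopical bordism.
By \cite[Thm.~1.5]{Gro26}, an orientation and a unit of degree two provide such a map.
In particular, any oriented $A$-spectrum is a summand of a periodic one.
We call $E$ \emph{even} if $E^A_1=0$.

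The formal group $\G_E=\Spf E_A^0(\bP_+)$ comes with a homomorphism $\varphi\colon A^*\to\G_E$ and a coordinate $y$.
For $k\geq1$, a \emph{$k$-cocycle} on such a group $\G$ is an invertible function $f$ on $\G^k$ such that:
\begin{enumerate}
\item[(i)] $f$ is symmetric, and equals $1$ whenever one of its arguments is zero.
\item[(ii)] If $k\geq 2$, then, with the last $k-2$ arguments held fixed,
\[
f(g_1,g_2,\dots)\,f(g_0,g_1+g_2,\dots)=f(g_0+g_1,g_2,\dots)\,f(g_0,g_1,\dots).
\]
\end{enumerate}
A \emph{$0$-cocycle} is any invertible function on $\G$.
We write $P_k(\G)$ for the algebra carrying the universal $k$-cocycle.

\subsection{Calculation of Homology}
For $k=0,1,2$, the $A$-spaces $\BU\lr{2k}_A$ are $\BUP_A$, $\BU_A$, and $\BSU_A$, and $\BU\lr6_A$ is the fiber of the Borel Chern class $c_2$ on $\BSU_A$.
We denote their Thom spectra by $\MU\lr{2k}_A$.
For $k\geq1$, the virtual bundle $\prod_i(1-\ell_i)$ over $\bP^k$ lifts to a map $m_k\colon\bP^k\to\BU\lr{2k}_A$, and $m_0\colon\bP\to\BUP_A$ classifies the tautological line.
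In homology, $m_k$ defines a $k$-cocycle.

\begin{theorem}\label{thm:A}
Let $E$ be a periodic oriented $A$-spectrum and let $0\leq k\leq3$.
Then $P_k(\G_E)$ is flat over $E_0^A$, and $m_k$ and the Thom isomorphism induce isomorphisms of $E_*^A$-algebras
\[
E_*^A\otimes_{E_0^A}P_k(\G_E)\cong E_*^A\big((\BU\lr{2k}_A)_+\big)\cong E_*^A(\MU\lr{2k}_A).
\]
\end{theorem}

Our starting point is the idea of \cite{Gro26}.
Its localized symmetric algebra represents \emph{invertible} functions on $\G$, and $P_k(\G)$ is a quotient of the same construction on $\G^k$.
The difficulty is to control this quotient.
The rank counts of \cite{AHS01} are unavailable, since Euler classes have negative degree and the relevant rings are not of finite type.
Geometric fixed points do not suffice either, as they miss elements that are both Euler-torsion and infinitely Euler-divisible.
The same obstacle arose for the equivariant Lazard ring in \cite{G01}, and we follow Hausmann \cite{H22} in removing it by proving that Euler classes are regular.
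The main new step, Proposition~\ref{prop:relative}, shows that adding components to $\G$ changes $P_k(\G)$ by a flat map.
It uses the theorem for smaller $k$, so the proof is an induction on $k$.

\subsection{Coordinatized Statements}
Choose a sequence $\alpha_1,\alpha_2,\dots$ in which every character occurs infinitely often, and put $y_i(g)=\prod_{l\leq i}y(g-\varphi(\alpha_l))$.
Consider the generic function
\[
f(g_1,\dots,g_k)=\sum b_{i_1\cdots i_k}\,y_{i_1}(g_1)\cdots y_{i_k}(g_k).
\]
For characters $\gamma_1,\dots,\gamma_k$, the value $u_{\gamma_1\cdots\gamma_k}=f(\varphi(\gamma_1),\dots,\varphi(\gamma_k))$ is a finite linear combination of the $b$'s, whose coefficients are products of Euler classes.

\begin{corollary}\label{cor:coordinates}
For $1\leq k\leq3$, there is an isomorphism of $E_*^A$-algebras
\[
E_*^A(\MU\lr{2k}_A)\cong E_*^A[\,b_{i_1\cdots i_k}\mid i_j\geq0\,][\,u_{\gamma_1\cdots\gamma_k}^{-1}\mid\gamma_j\in A^*\,]/J,
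\]
where $J$ is generated by the coefficients of the identities (i) and (ii).
\end{corollary}

The localization cannot be omitted; see Example~\ref{ex:localization}.

\subsection{Universality of $\MU\lr{2k}_A$}
Let $\cI$ be the ideal sheaf of the zero section of $\G_E$.
We recall $\Theta^k$-structures on $\cI$ in Section~\ref{sec:universality}.
For $k=3$, these are cubical structures.

\begin{theorem}\label{thm:B}
Let $E$ be a periodic oriented $A$-spectrum and let $0\leq k\leq3$.
The algebra $E_0^A(\MU\lr{2k}_A)$ represents $\Theta^k$-structures on $\cI$.
If $E$ is even, there is a natural bijection
\[
\{\text{homotopy classes of ring maps }\MU\lr{2k}_A\to E\}\cong\{\Theta^k\text{-structures on }\cI\text{ over }E_0^A\}.
\]
\end{theorem}

Evenness is also assumed in \cite{AHS01}.
We use it because for $k=3$ we prove flatness, and not projectivity.

\subsection*{Outline of Document}
Section~\ref{sec:groups} collects facts on equivariant formal groups and two criteria for flatness.
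Section~\ref{sec:cocycles} contains the algebra of cocycles.
We introduce the relevant spaces and spectra in Section~\ref{sec:spectra} and calculate the homology of their fixed points in Section~\ref{sec:fixed}.
Theorems~\ref{thm:A} and~\ref{thm:B} are proven in Sections~\ref{sec:homology} and~\ref{sec:universality}.

\section{Equivariant Formal Groups}\label{sec:groups}

We phrase the definitions of \cite{CGK00} in the geometric language of \cite{S11}.
Subgroups of $A$ are closed, and \emph{regular} means not a zero divisor.

\subsection{Completions}

\begin{definition}
An \emph{$A$-equivariant formal group law} over a ring $R$ consists of a commutative formal group scheme $\G=\Spf\cO(\G)$, a homomorphism $\varphi\colon A^*\to\G(R)$, and a regular element $y\in\cO(\G)$ generating the ideal of the zero section.
Write $y_a(g)=y(g-a)$ for $a\in\G(R)$, and $y_V=\prod_iy_{\varphi(\alpha_i)}$ for a representation $V=\bigoplus_i\alpha_i$.
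We require that the ideals $(y_V)$ define the topology of $\cO(\G)$.
The \emph{Euler classes} are $e_\alpha=y(\varphi(\alpha))$.
\end{definition}

Thus $\G$ is the union of the finite free $R$-schemes $D_V=\Spec\cO(\G)/(y_V)$.
The continuous dual $H$ of $\cO(\G)$ is free, with basis dual to the functions $y_i$ of the introduction.
The \emph{coaugmentation class} $\vartheta_\alpha\in H$ is evaluation at $\varphi(\alpha)$.
It is the first element of this basis if $\alpha_1=\alpha$.

\begin{construction}\label{con:completion}
Let $B$ be an abelian compact Lie group and let $\psi\colon B^*\to\G(R)$ be a homomorphism.
Each $y_a$ is a translate of $y$, so it is regular and generates the ideal of the point $a$.
This ideal contains some $y_V$, and hence every finite product of the $y_a$ generates an open ideal.
Complete $\cO(\G)$ at the finite products of the $y_{\psi(\beta)}$.
Since $y_{a+b}(g+h)\in(y_a(g),y_b(h))$, we have
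\[
\prod_{i,j}y_{a_i+b_j}(g+h)\in\Big(\prod_iy_{a_i}(g),\ \prod_jy_{b_j}(h)\Big),
\]
so the addition passes to the completion.
We obtain a $B$-equivariant formal group law with a homomorphism to $\G$, the \emph{completion along $\psi$}.
Its formation commutes with base change.
For a subgroup $\Gamma\leq A^*$, we write $\G_\Gamma$ for the completion along $\varphi|_\Gamma$.
\end{construction}

\begin{lemma}\label{lem:components}
If $e_\alpha$ is a unit for all $\alpha\notin\Gamma$, then $\G$ is the disjoint union of the translates $\varphi(\alpha)+\G_\Gamma$, indexed by $A^*/\Gamma$.
\end{lemma}
\begin{proof}
We have $\cO(\G)/(y_{\varphi(\alpha)},y_{\varphi(\beta)})=R/(e_{\alpha-\beta})$.
Apply the Chinese remainder theorem to each $D_V$.
\end{proof}

\subsection{The Lazard Ring}
The spectrum $\MUP_A$ is an $E_\infty$-ring \cite{S18}.
Put $L_A=\pi_0^A\MUP_A$, a countable ring, and $\G_A^\uni=\G_{\MUP_A}$.
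For $B\leq A$, let $\cE_B$ be the multiplicative set generated by the $e_\alpha$ with $\alpha|_B\neq0$.
We use the following results.

\begin{proposition}\label{prop:lazard}
Let $B\leq A$.
\begin{enumerate}
\item[(i)] The spectrum $\MUP_A$ is even \cite{Com96}, and $\G_A^\uni$ is the universal $A$-equivariant formal group law \cite[Thm.~A]{H22}.
\item[(ii)] If $\lambda_1,\dots,\lambda_s$ generate $(A/B)^*$, then $L_B=L_A/(e_{\lambda_1},\dots,e_{\lambda_s})$. If they are linearly independent, then this sequence is regular \cite[\S\S1--2]{H22}.
\item[(iii)] The map $L_{A/B}\to\cE_B^{-1}L_A$ classifying the completion along $(A/B)^*$ is flat \cite[\S2]{H22}.
\item[(iv)] The geometric fixed points $\Phi^B\MUP_A$ are even periodic, with $\pi_0$ equal to $\Phi^BL\coloneqq\cE_B^{-1}L_B$ \cite{D70}.
\end{enumerate}
\end{proposition}

\subsection{Flatness}
The first criterion is algebraic.
Related gluing lemmas appear in the proof of the equivariant Landweber theorem by Li \cite{Li26}.

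\begin{lemma}\label{lem:flat}
Let $T$ be a torus and let $P$ be an $L_T$-module.
Suppose that for every $B\leq T$, the module $P\otimes_{L_T}\Phi^BL$ is flat over $\Phi^BL$ and $\Tor_j^{L_T}(P,\Phi^BL)=0$ for $j>0$.
Then $P$ is flat.
\end{lemma}
\begin{proof}
Call an $L_T$-module $N$ \emph{acyclic} if $\Tor_j^{L_T}(P,N)=0$ for $j>0$.
Acyclic modules are closed under extensions, filtered colimits, and kernels of surjections.
By hypothesis, they include all $\Phi^BL$-modules.

Subgroups of $T$ satisfy the descending chain condition.
We show by induction on $B$ that every $L_B$-module $N$ is acyclic; the case $B=T$ is the claim.
An $L_B$-module killed by $e_\alpha$ with $\alpha|_B\neq0$ is a module over $L_{B\cap\ker\alpha}$, hence acyclic.
Taking extensions and filtered colimits, all $\cE_B$-torsion $L_B$-modules are acyclic.
So the kernel and cokernel of $N\to\cE_B^{-1}N$ are acyclic, as is its target.
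It follows that its image, and then $N$, is acyclic.
\end{proof}

We call an $\MUP_A$-module \emph{flat} if it is a sequential colimit of finite sums of copies of $\MUP_A$.

\begin{lemma}\label{lem:realize}
Let $N$ be an $\MUP_A$-module, $P$ a countable flat $L_A$-module, and $\rho\colon P\to\pi_0^AN$ a linear map.
Suppose that for every $B\leq A$, we have $\pi_1\Phi^BN=0$, and $P\otimes_{L_A}\Phi^BL\to\pi_0\Phi^BN$ is bijective.
Then $N$ is flat and $\rho$ is bijective.
\end{lemma}
\begin{proof}
By the Govorov--Lazard theorem and countability, $P$ is a sequential colimit of finite free modules.
Realize this sequence by finite free $\MUP_A$-modules, with colimit $N'$.
The map $\rho$ gives maps from the terms to $N$ which are compatible up to homotopy, and these extend to a map $N'\to N$ inducing $\rho$.
By hypothesis, it is an equivalence on all geometric fixed points, hence an equivalence.
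\end{proof}

\section{Cocycles}\label{sec:cocycles}

We first express cocycles as homomorphisms out of a graded ring.
We then prove the two algebraic results needed to apply Lemma~\ref{lem:flat}.

\subsection{The Universal Cocycle}

\begin{construction}\label{con:C}
For an abelian group $G$, define the graded ring
\[
C_*(G)=\Z[v][x_g\mid g\in G]/(x_0,\ x_{g+h}-x_g-x_h+vx_gx_h),\qquad |x_g|=1,\quad|v|=-1.
\]
It carries the universal homomorphism from $G$ to the group of elements $x$ of degree one with $1-vx$ invertible, under $x+x'-vxx'$.
In particular,
\begin{equation}\label{eq:product}
C_*(G\oplus G')=C_*(G)\otimes_{\Z[v]}C_*(G'),\qquad C_*(\Z)=\Z[v,x,(1-vx)^{-1}].
\end{equation}
Let $\iota\colon I\to\Z[G]$ be the inclusion of the augmentation ideal.
The $\Z[G]$-module $I$ is generated by the $x_g=1-[g]$, subject to $x_{g+h}=x_g+[g]x_h$.
Hence $C_*(G)=\Sym_{\Z[G]}(I)[v]/(va-\iota(a)\mid a\in I)$.
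As $\iota(a)b=\iota(b)a$ for $a,b\in I$, this gives
\[
C_k(G)=\Sym^k_{\Z[G]}(I)\quad(k\geq0),\qquad C_k(G)=v^{-k}\Z[G]\quad(k\leq0).
\]
The $x_g$ with $g\neq0$ form a $\Z$-basis of $I$.
So for $k\geq1$, evaluation on the products $x_{g_1}\cdots x_{g_k}$ identifies homomorphisms out of $C_k(G)$ with functions on $G^k$ satisfying (i) and (ii) of the introduction.
Here (ii) expresses that the function is balanced over $\Z[G]$; compare \cite[\S2]{AHS01}.
\end{construction}

\begin{definition}
Let $\cF$ be a functor from $R$-algebras to abelian groups.
We write $P[\cF]$ for the $R$-algebra, if it exists, whose maps to an $R$-algebra $R'$ correspond to homomorphisms $\cF(S)\to S^\times$ which are natural in the $R'$-algebra $S$.
\end{definition}

The construction $P[-]$ sends colimits to colimits of commutative $R$-algebras, and it commutes with base change.
By the Yoneda lemma, $P_k(\G)=P[C_k(\G)]$, where $C_k(\G)$ is the functor $S\mapsto C_k(\G(S))$.
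We use this formula for all integers $k$.
Multiplication by $v$ induces maps $P_k(\G)\to P_{k-1}(\G)$.
They are isomorphisms for $k\leq0$, and since $C_0=\Z\oplus vC_1$, we have $P_0(\G)=P_1(\G)[t^{\pm1}]$.

\begin{lemma}\label{lem:representable}
Invertible functions on $\G^r$ are represented by
\[
\Sym(H^{\otimes r})[(\vartheta_{\gamma_1}\otimes\cdots\otimes\vartheta_{\gamma_r})^{-1}\mid\gamma_j\in A^*].
\]
For $k\geq1$, the algebra $P_k(\G)$ is the quotient of this algebra, with $r=k$, by the coefficients of (i) and (ii).
The algebra $P_0(\G)$ is the case $r=1$, and it is free as an $R$-module.
\end{lemma}
\begin{proof}
Functions on $\G^r$ over $R'$ are linear maps $H^{\otimes r}\to R'$.
Every prime ideal of $\cO(D_V)$ contains some $y_{\varphi(\gamma)}$, so the sections $(\varphi(\gamma_1),\dots,\varphi(\gamma_r))$ cover the underlying space of $\G^r$.
A function is therefore invertible exactly when its values on these sections are.
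This proves the presentations.

For freeness we argue as in \cite{Gro26}.
The localization $P_0(\G)$ is a sequential colimit of copies of $\Sym(H)$ along multiplications by classes $\vartheta_\alpha$.
Each $\vartheta_\alpha$ belongs to a basis of $H$, so these maps are injective with free cokernel.
\end{proof}

\begin{example}\label{ex:localization}
Let $A=C_2$ and $R=\Phi^AL$, so that $\G$ has an identity component and a second component $\G'$.
For $k\geq1$, let $f$ be $0$ on $(\G')^k$ and $1$ elsewhere.
Then $f$ satisfies (i).
It also satisfies (ii): both sides vanish exactly when the fixed arguments, and at least two of $g_0,g_1,g_2$, lie in $\G'$.
Hence these identities do not force $f$ to be invertible.
\end{example}

\begin{lemma}\label{lem:pushout}
If $e_\alpha$ is a unit for all $\alpha\notin\Gamma$, then $P_k(\G)=P[C_k(A^*\oplus_\Gamma\G_\Gamma)]$, where $A^*\oplus_\Gamma\G_\Gamma$ sends $S$ to the pushout of the groups $A^*\leftarrow\Gamma\to\G_\Gamma(S)$.
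\end{lemma}
\begin{proof}
As a functor to sets, the pushout is a coproduct of copies of $\G_\Gamma$ indexed by $A^*/\Gamma$.
By Lemma~\ref{lem:components}, its natural map to $\G$ induces a bijection on functions on all finite powers, after any base change.
So it induces a bijection on cocycles.
\end{proof}

\subsection{Regularity of Split Euler Classes}
Write $P_k^A=P_k(\G_A^\uni)$.
This ring classifies $A$-equivariant formal group laws together with a $k$-cocycle, and $P_k^A\otimes_{L_A}L_B=P_k^B$ for $B\leq A$.
The next proof adapts Hausmann's argument for $L_A$ \cite{H22}, in a form modeled on Duflot's depth theorem \cite{Duf81}.

\begin{proposition}\label{prop:regular}
Let $\lambda_1,\dots,\lambda_s$ be a basis of the character group of a torus $T$.
Then $e_{\lambda_1},\dots,e_{\lambda_s}$ is a regular sequence on $P_k^T$.
\end{proposition}
\begin{proof}
We have $P_k^T/(e_{\lambda_1})=P_k^{T'}$ for the torus $T'=\ker\lambda_1$.
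By induction, it suffices to show that $e_{\lambda_1}$ is regular on $P=P_k^T$.
Choose $n\colon T^*\to\Z$ with $n(\lambda_1)=1$, and let $(\G,\varphi,y,f)$ be the universal object over $P$.

Over $\cO(D_V)$, the group $\G$ has a tautological point $\xi$.
Complete it along the homomorphism
\[
\psi(\alpha)=\varphi(\alpha)+n(\alpha)\xi,
\]
and restrict $f$ to the completion.
The result is classified by a ring map $\delta_V\colon P\to\cO(D_V)$.
These maps are compatible as $V$ grows, so they define a ring map $\delta\colon P\to\cO(\G)$.
Setting $\xi=0$ gives back the universal object.
Thus evaluation at zero is a retraction of $\delta$, and $\delta$ is injective.
Finally, $\delta(e_{\lambda_1})=y(\xi+\varphi(\lambda_1))$ is a translate of $y$, hence regular in $\cO(\G)$.
So $e_{\lambda_1}$ is regular in $P$.
\end{proof}

\subsection{Adding Components}
For $k\geq1$, consider the following statement.
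\begin{enumerate}
\item[$(\ast_k)$] For every equivariant formal group law $\G$ and every $j<k$, the algebra $P_j(\G)$ is flat over the base ring, and the map $v\colon P_j(\G)\to P_{j-1}(\G)$ is flat.
\end{enumerate}

\begin{proposition}\label{prop:relative}
Assume $(\ast_k)$.
If $e_\alpha$ is a unit for all $\alpha\notin\Gamma$, then $P_k(\G_\Gamma)\to P_k(\G)$ is flat.
\end{proposition}
\begin{proof}
Join $\Gamma$ to $A^*$ by a finite chain of subgroups with cyclic quotients and complete along each of them.
This reduces us to the case that $A^*/\Gamma$ is cyclic and nontrivial, generated by the class of $\gamma$.
Write $C'_j=C_j(\G_\Gamma)$, $P'_j=P_j(\G_\Gamma)$, and $G=A^*\oplus_\Gamma\G_\Gamma$.
By Lemma~\ref{lem:pushout}, $P_k(\G)=P[C_k(G)]$.
Put $x=x_\gamma$ and $t=1-vx$.

Suppose first that $A^*/\Gamma$ is infinite, so that $G=\G_\Gamma\oplus\Z$.
We claim that the elements $x^jt^{-\lfloor j/2\rfloor}$ for $j\geq0$ form a $\Z[v]$-basis of $\Z[v,x,t^{-1}]$.
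This ring is the increasing union of the modules
\[
U_j=t^{-\lfloor j/2\rfloor}\{p\in\Z[v][x]\mid\deg_xp\leq j\},
\]
and $U_j/U_{j-1}$ is free on the $j$-th element.
That is clear for odd $j$.
For even $j$, it holds because $t,tx,\dots,tx^{j-1},x^j$ is a basis of the polynomials of degree at most $j$.
Now \eqref{eq:product} gives $C_k(G)=\bigoplus_{j\geq0}C'_{k-j}$, and hence
\[
P_k(\G)=P'_k\otimes_R\bigotimes_{j\geq1}P'_{k-j}.
\]
This is flat over $P'_k$ by $(\ast_k)$.

Now let $A^*/\Gamma$ have order $n\geq2$, and put $w=\varphi(n\gamma)\in\G_\Gamma(R)$.
The universal property of $C_*$ gives
\[
C_*(G)=C'_*[x]/(q),\qquad q=\frac{1-(1-vx)^n}{v}-x_w.
\]
There is no need to invert $t$, since $t^n=1-vx_w$ is a unit in this quotient.
The polynomial $q$ has degree $n$ in $x$, with leading coefficient $(-v)^{n-1}$.
For $m\geq n-1$, let
\[
\cF_m=\operatorname{coker}\Big(\bigoplus_{0\leq i\leq m-n}C'_{k-1-i}\,x^i\xrightarrow{\ q\ }\bigoplus_{0\leq j\leq m}C'_{k-j}\,x^j\Big).
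\]
The colimit of the $\cF_m$ is $C_k(G)$.
The algebra $P[\cF_{n-1}]=P'_k\otimes_R\dots\otimes_RP'_{k-n+1}$ is flat over $P'_k$ by $(\ast_k)$.

For $m\geq n$, passing from $\cF_{m-1}$ to $\cF_m$ adds the summand $C'_{k-m}x^m$ and the relations $qcx^{m-n}$ for $c\in C'_d$, where $d=k-1-(m-n)$.
Separating the leading term of $q$ from the others exhibits $\cF_m$ as a pushout of
\[
\cF_{m-1}\longleftarrow C'_d\xrightarrow{\ v^{n-1}\ }C'_{k-m}.
\]
Therefore $P[\cF_m]=P[\cF_{m-1}]\otimes_{P'_d}P'_{k-m}$.
Since $d<k$, the map $v^{n-1}\colon P'_d\to P'_{k-m}$ is flat by $(\ast_k)$.
So each $P[\cF_{m-1}]\to P[\cF_m]$ is flat, and the colimit $P_k(\G)$ is flat over $P'_k$.
\end{proof}

\section{Connective $K$-Theory and Bordism Spectra}\label{sec:spectra}

We define the spaces $\BU\lr{2k}_A$, calculate the homotopy groups of their fixed points, and construct the comparison map.

\subsection{The Spaces}
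Following \cite{G04}, let $\ku_A$ be the pullback of $E_\infty$-rings
\[
\ku_A=\KU_A\times_{\Map(EA_+,\KU)}\Map(EA_+,\ku).
\]
It restricts to $\ku_B$ for $B\leq A$.
The fiber of $\ku_A\to\KU_A$ has homotopy groups in degrees at most $-3$.
Hence $\ku_A^j(X_+)=\KU_A^j(X_+)$ for $j\leq1$ and every $A$-space $X$.
The Bott class $v$ is invertible on the two periodic terms, so there is a cofiber sequence
\begin{equation}\label{eq:bott}
\Sigma^2\ku_A\xrightarrow{\ v\ }\ku_A\longrightarrow\Map(EA_+,H\Z).
\end{equation}

\begin{definition}
Put $Y_k=\BU\lr{2k}_A=\Omega^\infty\Sigma^{2k}\ku_A$.
The Thom spectrum of $v^k\colon Y_k\to Y_0=\BUP_A$ is denoted by $\MU\lr{2k}_A$.
\end{definition}

By \eqref{eq:bott}, $Y_{k+1}$ is the fiber of a Borel class $Y_k\to\Map(EA,K(\Z,2k))$.
For $k\leq3$, the $Y_k$ are the spaces $\BU\{2k\}$ of \cite{AG11}, where $\MU\lr6_A$ is called $\mathrm{MString}_{\mathbb C}$.
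As the Thom spectrum of an infinite loop map, $\MU\lr{2k}_A$ is a commutative ring in the homotopy category, with a ring map to $\MUP_A$.
For periodic oriented $E$, the Thom diagonal then gives an equivalence of rings \cite[Ch.~X]{LMS86}
\begin{equation}\label{eq:thom}
E\otimes\MU\lr{2k}_A\simeq E\otimes\Sigma^\infty_+Y_k.
\end{equation}

By \eqref{eq:bott} again, $v$ identifies $\ku_A^2(X_+)$ with the classes of rank zero in $\KU_A^0(X_+)$.
So a line bundle $\ell$ has a unique class $x(\ell)\in\ku_A^2(X_+)$ with $vx(\ell)=1-\ell$.
Its image in Borel cohomology is $c_1(\ell)$, up to a universal sign.
Uniqueness gives $x(\ell\ell')=x(\ell)+x(\ell')-vx(\ell)x(\ell')$, and hence a natural ring map
\begin{equation}\label{eq:euler}
C_*(\Pic_AX)\longrightarrow\ku_A^{2*}(X_+),
\end{equation}
where $\Pic_AX$ is the group of equivariant line bundles.

\begin{lemma}\label{lem:BSU}
The map $Y_2\times\bP\to Y_1$ given by $(z,\ell)\mapsto vz+x(\ell)$ is an $A$-equivalence.
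Consequently, the $\MUP_A$-homology of $Y_1$ is a free module over that of $Y_2$.
\end{lemma}
\begin{proof}
The composite $\bP\to Y_1\to\Map(EA,K(\Z,2))$ is an equivalence on $B$-fixed points, because $\bP^B=B^*\times\CP^\infty$, while $H^1(BB;\Z)=0$ and $H^2(BB;\Z)=B^*$.
It therefore splits the fiber sequence of infinite loop spaces defining $Y_2$.
The second claim follows since $\MUP_A\otimes\Sigma^\infty_+\bP$ is a free module \cite{CGK00}.
\end{proof}

\subsection{Coefficients}
The link between $C_*(A^*)$ and the coefficients of $\ku_A$ is due to Greenlees \cite{G04}.
We need it in a range of degrees, for groups of any rank.

\begin{lemma}\label{lem:coefficients}
The following hold for every $A$.
\begin{enumerate}
\item[(i)] $\ku_A^j=0$ for odd $j\leq5$.
\item[(ii)] The maps $v\colon\ku_A^4\to\ku_A^2$ and $v\colon\ku_A^2\to\ku_A^0=\Z[A^*]$ are injective.
\item[(iii)] The map $C_j(A^*)\to\ku_A^{2j}$ of \eqref{eq:euler} is bijective for $j\leq3$.
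\end{enumerate}
\end{lemma}
\begin{proof}
We use the exact sequence
\[
H^{j-1}(BA)\to\ku_A^{j+2}\xrightarrow{v}\ku_A^j\to H^j(BA)\to\ku_A^{j+3}\xrightarrow{v}\ku_A^{j+1}.
\]
Part (ii) follows from $H^{-1}(BA)=H^1(BA)=0$.
The maps $\ku_A^j\to H^j(BA)$ are surjective for $j=0,2$, using the classes $1$ and $x(\alpha)$.
So $\ku_A^5\subseteq\ku_A^3\subseteq\ku_A^1=0$, which proves (i).

Part (iii) is clear for $j\leq0$.
If $A$ is a torus, \eqref{eq:product} shows that $v$ is regular in $C_*(A^*)$, with quotient $\Sym(A^*)\cong H^{2*}(BA)$.
Thus $C_{j+1}(A^*)$ and $\ku_A^{2j+2}$ are the kernels of the maps from $C_j(A^*)$ and $\ku_A^{2j}$ to $H^{2j}(BA)$.
The claim follows by induction on $j$.

In general, we induct on the number of finite cyclic factors of $A$.
Write $A=A'\times C_n$ as the kernel of a surjective character $\lambda$ of $\tilde A=A'\times\T$.
The $K$-theory Thom class of $\lambda$ lifts uniquely to $\ku_{\tilde A}^2(S^\lambda)$, and the lift has Euler class $x(\lambda)$.
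It induces a Thom isomorphism, because it does so on each term of the pullback.
Since $S(\lambda)=\tilde A/A$, we get an exact sequence
\[
\ku_{\tilde A}^{2j-2}\xrightarrow{x(\lambda)}\ku_{\tilde A}^{2j}\to\ku_A^{2j}\to\ku_{\tilde A}^{2j-1}.
\]
The last group vanishes for $j\leq3$ by (i).
As $C_*(A^*)=C_*(\tilde A^*)/(x_\lambda)$, the claim for $A$ follows from that for $\tilde A$.
\end{proof}

\subsection{The Comparison Map}

\begin{construction}\label{con:rho}
Let $E$ be periodic oriented, let $k\geq0$, and put $R'=E_0^A((Y_k)_+)$.
We have $E_0^A(\bP^r_+)=H^{\otimes r}$ by \cite{CGK00}.
A class $c\in\ku_A^{2k}(\bP^r_+)$ is a map $\bP^r\to Y_k$.
It induces a linear map $H^{\otimes r}\to R'$, that is, a function $\lr c$ on $\G_E^r$ over $R'$.
This assignment is natural for maps between powers of $\bP$, and it satisfies $\lr0=1$ and $\lr{c+c'}=\lr c\lr{c'}$.

Put $m_0=\ell$, and $m_k=x(\ell_1)\cdots x(\ell_k)$ for $k\geq1$.
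By \eqref{eq:euler} and Construction~\ref{con:C}, the function $\lr{m_k}$ is a $k$-cocycle.
It is classified by an algebra map
\[
\rho_k\colon P_k(\G_E)\to E_0^A((Y_k)_+).
\]
The corresponding homomorphism $C_k(\G_E(S))\to S^\times$ satisfies
\begin{equation}\label{eq:rho}
g_*c\longmapsto\lr c(g)\qquad\text{for }c\in C_k(\Z^r)\text{ and }g\colon\Z^r\to\G_E(S).
\end{equation}
Indeed, this holds by naturality when $c$ is a product of classes $x_\lambda$ (or $c=[\lambda]$ if $k=0$), and both sides turn sums into products.
In particular, the maps $\rho_k$ commute with $v$.
\end{construction}

\section{Geometric Fixed Points}\label{sec:fixed}

Fix $B\leq A$, and let $K=\Phi^B\MUP_A$.
This is a non-equivariant even periodic $E_\infty$-ring, with formal group $\hG$ over $K_0=\Phi^BL$.
The fixed points $Y_k^B$ are the infinite loop space of a $\ku$-module, so we begin with such modules.
Our input is the non-equivariant theorem.

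\begin{theorem}[{\cite[Thm.~2.29 and \S4]{AHS01}}]\label{thm:AHS}
For $0\leq j\leq3$, the $K_*$-module $K_*(\BU\lr{2j}_+)$ is free on even generators, and $\rho_j\colon P_j(\hG)\to K_0(\BU\lr{2j}_+)$ is an isomorphism.
\end{theorem}

\begin{construction}
For a $\ku$-module $N$, define
\[
\cF_N=\Big(\bigoplus_{j\geq0}\pi_{2j}N\otimes C_j(\hG)\Big)\Big/(vn\otimes c-n\otimes vc).
\]
This is the part of degree zero of $\pi_{2*}N\otimes_{\Z[v]}C_*(\hG)$, since $v\colon C_j\to C_{j-1}$ is bijective for $j\leq0$.
It is a colimit of functors $C_j(\hG)$, so $P[\cF_N]$ exists.
Each $n\in\pi_{2j}N$ gives a map $\BU\lr{2j}\to\Omega^\infty N$, which we combine with $\rho_j$.
In the notation of \eqref{eq:rho}, this sends $n\otimes g_*c$ to $\lr{nc}(g)$.
The formula is additive in $n$ and compatible with $v$, so it defines a natural algebra map
\[
\rho_N\colon P[\cF_N]\to K_0(\Omega^\infty N_+).
\]
We call $N$ \emph{good} if $\rho_N$ is bijective, its target is flat over $K_0$, and $K_1(\Omega^\infty N_+)=0$.
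\end{construction}

By Theorem~\ref{thm:AHS}, the module $\Sigma^{2j}\ku$ is good for $0\leq j\leq3$.
Good modules are closed under arbitrary sums, by the K\"unneth theorem and passage to filtered colimits.

\begin{lemma}\label{lem:good}
Let $N$ be a $\ku$-module such that $\pi_jN=0$ for odd $j>0$, the groups $\pi_2N$ and $\pi_4N$ are free abelian, and $v\colon\pi_jN\to\pi_{j+2}N$ is bijective for $j\geq4$.
Then $N$ is good.
\end{lemma}
\begin{proof}
Let $N'=\tau_{\geq2}N$.
From $C_0=\Z\oplus vC_1$, we get $\cF_N=\pi_0N\oplus\cF_{N'}$.
Translation between components gives
\[
K_*(\Omega^\infty N_+)=\Z[\pi_0N]\otimes K_*(\Omega^\infty N'_+),
\]
and $\rho_N$ respects these decompositions.
So it suffices to treat $N'$.

Put $U=\pi_2N$ and $W=\pi_4N$.
There is a homotopy commutative square of $\ku$-modules
\[
\begin{array}{ccc}
U\otimes\Sigma^4\ku&\xrightarrow{\ 1\otimes v\ }&U\otimes\Sigma^2\ku\\
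{\scriptstyle v\otimes1}\big\downarrow&&\big\downarrow\\
W\otimes\Sigma^4\ku&\longrightarrow&N'.
\end{array}
\]
The top map is injective on homotopy groups, and by the hypotheses the square is a pushout on homotopy groups.
It is therefore a pushout of modules, and $P[\cF_{(-)}]$ takes it to a pushout of algebras.

The functor $K\otimes\Sigma^\infty_+\Omega^\infty$ from connective spectra to $E_\infty$-$K$-algebras is left adjoint to the spectrum of units, so it also preserves this pushout.
On $K$-homology, the top map is a tensor product of copies of $K_*(\BSU_+)\to K_*(\BU_+)$.
Its target is a free module over its source, since $\BU\simeq\BSU\times\CP^\infty$.
Hence $K_*(\Omega^\infty N'_+)$ is the algebraic pushout of the other three corners, and it is free over the lower left corner.
These three modules are good, so $N'$ is good.
\end{proof}

\begin{proposition}\label{prop:fixed}
For $0\leq k\leq3$, the map $\rho_k$ for $\MUP_A$ induces an isomorphism
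\[
P_k^A\otimes_{L_A}\Phi^BL\xrightarrow{\ \cong\ }K_0((Y_k^B)_+).
\]
This module is flat over $\Phi^BL$, and $K_1((Y_k^B)_+)=0$.
\end{proposition}
\begin{proof}
We have $Y_k^B=\Omega^\infty N$ for $N=(\Sigma^{2k}\ku_B)^B$, which is a $\ku$-module by inflation.
Restriction to the trivial group splits it as $\Sigma^{2k}\ku\oplus\tilde N$.
We check the hypotheses of Lemma~\ref{lem:good} for $\tilde N$ using Lemma~\ref{lem:coefficients}.
Its odd homotopy groups vanish in positive degrees.
Its groups $\pi_2$ and $\pi_4$ embed in $\Z[B^*]$, so they are free.
In each even degree $j\geq4$, we have $2k-j\leq2$, so $\pi_j\tilde N$ is the augmentation ideal of $\Z[B^*]$, compatibly with $v$.
Hence $\tilde N$ and $N$ are good.

It remains to identify the map in the statement with $\rho_N$.
By Lemma~\ref{lem:pushout}, applied to $B$ and $\Gamma=0$, its source is $P[C_k(B^*\oplus\hG)]$.
For $j\geq0$, we have $\pi_{2j}N=C_{k-j}(B^*)$ by Lemma~\ref{lem:coefficients}.
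So \eqref{eq:product} gives
\[
C_k(B^*\oplus\hG)=\cF_N.
\]
Under base change to $\Phi^BL$, the module $H$ becomes the $K$-homology of $\bP^B=B^*\times\CP^\infty$, and $\lr{m_k}$ becomes the function induced by $m_k^B$.
On the component indexed by $\alpha$, the tautological bundle is $\alpha$ tensored with the non-equivariant one.
For $k\geq1$, the restriction of $m_k^B$ to the component $(\alpha_1,\dots,\alpha_k)$ is thus the image of $\prod_ix_{(\alpha_i,\tau_i)}$ under
\[
C_*(B^*)\otimes_{\Z[v]}C_*(\Z^k)=C_*(B^*\oplus\Z^k)\longrightarrow\ku_B^{2*}((\CP^\infty)^k_+),
\]
where $\tau_1,\dots,\tau_k$ is the standard basis.
Expand this element as a sum of terms $n\otimes c$.
The associated function is the product of the $\lr{nc}$, which is the value prescribed by $\rho_N$.
For $k=0$, the same argument applies to $[(\alpha,\tau)]\in C_0(B^*\oplus\Z)$.
\end{proof}

\section{Theorem \ref{thm:A} and $\BU\lr{2k}_A$}\label{sec:homology}

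We now combine the preceding sections, first for the universal theory.

\begin{theorem}\label{thm:universal}
Let $0\leq k\leq3$.
For every $A$, the ring $P_k^A$ is flat over $L_A$, the module $\MUP_A\otimes\Sigma^\infty_+Y_k$ is flat, and
\[
\rho_k\colon P_k^A\to\pi_0^A(\MUP_A\otimes\Sigma^\infty_+Y_k)
\]
is an isomorphism.
\end{theorem}
\begin{proof}
The $B$-geometric fixed points of the module are $\Phi^B\MUP_A\otimes\Sigma^\infty_+Y_k^B$, and $P_k^A$ is countable.
By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:realize}, the last two claims follow from the first.
We prove the first by induction on $k$.
For $k=0$, it is part of Lemma~\ref{lem:representable}.

Let $k\geq1$, and assume the theorem for all smaller indices and all groups.
We first verify $(\ast_k)$.
By base change, it suffices to consider the universal formal group laws.
For $j<k$, the algebra $P_j^A$ is flat by induction.
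The map $v\colon P_j^A\to P_{j-1}^A$ is an isomorphism for $j\leq0$ and a Laurent extension for $j=1$.
The case $j=2$ occurs only if $k=3$.
Then the theorem for the indices $1$ and $2$ identifies the map with the map on homology induced by $Y_2\to Y_1$, which is flat by Lemma~\ref{lem:BSU}.
So $(\ast_k)$ holds.

Every $A$ embeds in a torus $T$, and $P_k^A=P_k^T\otimes_{L_T}L_A$.
It therefore suffices to apply Lemma~\ref{lem:flat} to $P_k^T$.
Let $B\leq T$.
The module $P_k^T\otimes_{L_T}\Phi^BL$ is flat over $\Phi^BL$ by Proposition~\ref{prop:fixed}.

For the vanishing of $\Tor$, choose a basis $\lambda_1,\dots,\lambda_s$ of $\Gamma=(T/B)^*$.
Let $\G$ be the base change of $\G_T^\uni$ to $R=\cE_B^{-1}L_T$.
By Proposition~\ref{prop:lazard}(ii), the Koszul complex of $e_{\lambda_1},\dots,e_{\lambda_s}$ on $R$ resolves $\Phi^BL$.
Hence $\Tor_*^{L_T}(P_k^T,\Phi^BL)$ is the Koszul homology of this sequence on $P_k(\G)$.
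Consider the ring maps
\[
P_k^{T/B}\longrightarrow P_k^{T/B}\otimes_{L_{T/B}}R=P_k(\G_\Gamma)\longrightarrow P_k(\G),
\]
which preserve the classes $e_{\lambda_i}$.
The first is flat by Proposition~\ref{prop:lazard}(iii), and the second is flat by Proposition~\ref{prop:relative}.
The sequence is regular on $P_k^{T/B}$ by Proposition~\ref{prop:regular}, because $\lambda_1,\dots,\lambda_s$ is a basis for the characters of the torus $T/B$.
Its higher Koszul homology on $P_k(\G)$ therefore vanishes.
\end{proof}

A general $E$ is an $\MUP_A$-module only in the homotopy category.
The next lemma deals with this point.

\begin{lemma}\label{lem:UCT}
Let $X$ be an $A$-spectrum such that $\MUP_A\otimes X$ is flat, and put $Q=\pi_0^A(\MUP_A\otimes X)$.
For a periodic oriented $A$-spectrum $E$, the natural map $E_*^A\otimes_{L_A}Q\to E_*^A(X)$ is bijective.
If $E$ is even, so is the Kronecker map $E_A^0(X)\to\Hom_{L_A}(Q,E_0^A)$.
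\end{lemma}
\begin{proof}
Write $M=\MUP_A$.
Both maps are defined for any $M$-module in the homotopy category, and are natural in it.
For an actual $M$-module $N$ in place of $E$, write $M\otimes X$ as a sequential colimit of finite free modules.
The first claim follows at once.
The second follows from the Milnor sequence, whose $\lim^1$-term vanishes if $\pi_1^AN=0$.

In the homotopy category, there are a split coequalizer and a split equalizer
\[
M\otimes M\otimes E\rightrightarrows M\otimes E\to E,\qquad E\to\Map(M,E)\rightrightarrows\Map(M\otimes M,E).
\]
Their maps are $M$-linear up to homotopy, although the splittings need not be, and all terms except $E$ are actual $M$-modules.
Every functor preserves split (co)equalizers, while $-\otimes_{L_A}Q$ is right exact and $\Hom_{L_A}(Q,-)$ is left exact.
This proves the first claim.

The second follows once we know that $E_A^{-1}(M)=E_A^{-1}(M\otimes M)=0$.
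By \eqref{eq:thom}, Theorem~\ref{thm:universal}, and Lemma~\ref{lem:representable}, the module $M\otimes M$ is flat and its $\pi_0^A$ is free.
So it is a sum of copies of $M$, as is $M\otimes M\otimes M$.
Maps $Z\to E$ correspond to maps $M\otimes Z\to E$ of modules in the homotopy category.
Both groups are thus products of copies of $E_1^A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:coordinates}]
The formal group $\G_E$ is the base change of $\G_A^\uni$, so $P_k(\G_E)=E_0^A\otimes_{L_A}P_k^A$.
The theorem follows from Theorem~\ref{thm:universal}, Lemma~\ref{lem:UCT}, and \eqref{eq:thom}.
The corollary is the presentation of Lemma~\ref{lem:representable}, written in the basis of $H$ dual to the $y_i$.
\end{proof}

\begin{remark}
For $k=0$, we recover the description of $E_*^A(\MUP_A)$ in \cite[Thm.~1.1]{Gro26}.
The theorem fails for $k=4$, already for the trivial group.
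Indeed, the Milnor operation $Q_2$ is nonzero on the bottom class of $\BU\lr8$, so this space has mod $2$ homology in degree $15$.
\end{remark}

We also obtain a splitting principle for characteristic classes.

\begin{corollary}
Let $E$ be even and let $0\leq k\leq3$.
Then $E_A^0((Y_k)_+)\cong\Hom_{E_0^A}(P_k(\G_E),E_0^A)$, and a class in this group is zero if it vanishes along all maps $\bP^r\to Y_k$.
\end{corollary}
\begin{proof}
The isomorphism follows from Theorem~\ref{thm:universal} and Lemma~\ref{lem:UCT}.
By Lemma~\ref{lem:representable}, the homology of $Y_k$ is spanned by products of classes in the image of $m_k$ and inverses of classes of fixed points.
Each such product is in the image of a map $\bP^r\to Y_k$ which is a sum of copies of $m_k$ and a constant.
\end{proof}

\section{The Universality of $\MU\lr{2k}_A$}\label{sec:universality}

It remains to remove the coordinate from the description of the Thom spectra and to pass from algebra maps to maps of ring spectra.
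We use the formalism of \cite[\S2]{AHS01}.

\begin{definition}
For $k\geq1$ and $J\subseteq\{1,\dots,k\}$, let $\sigma_J\colon\G^k\to\G$ be the sum of the coordinates in $J$.
Put
\[
\Theta^k(\cI)=\bigotimes_J(\sigma_J^*\cI)^{\otimes(-1)^{|J|}}.
\]
This line bundle is canonically symmetric, and canonically trivial where a coordinate vanishes.
For a section of it, the two sides of the cocycle identity are sections of canonically isomorphic line bundles.
A \emph{$\Theta^k$-structure} on $\cI$ is a trivialization of $\Theta^k(\cI)$ which satisfies (i) and (ii) of the introduction under these identifications.
A $\Theta^0$-structure is a trivialization of $\Theta^0(\cI)=\cI$.
\end{definition}

The coordinate $y$ trivializes $\cI$, and the induced trivialization $\Theta^k(y)$ is a $\Theta^k$-structure.
So $f\mapsto f\cdot\Theta^k(y)$ is a bijection from $k$-cocycles to $\Theta^k$-structures, over any base.

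\begin{proof}[Proof of Theorem~\ref{thm:B}]
The zero section identifies the cohomology of the Thom space of the tautological line over $\bP$ with the ideal $(y)$, and sends the Thom class to $y$.
Let $X_k$ be the Thom spectrum of the bundle pulled back along $m_k$.
For $k\geq1$, this bundle is
\[
\prod_i(1-\ell_i)=\sum_J(-1)^{|J|}\bigotimes_{i\in J}\ell_i.
\]
The cohomology of Thom spectra takes sums of bundles to tensor products of invertible modules.
Hence $E_A^0(X_k)$ is the module of sections of $\Theta^k(\cI)$, the Thom class is $\Theta^k(y)$, and $E_0^A(X_k)$ is the continuous dual.

The map $X_k\to\MU\lr{2k}_A$ thus defines a section $s$ of $\Theta^k(\cI)$ over the algebra $E_0^A(\MU\lr{2k}_A)$, without reference to $y$.
Naturality of the Thom isomorphism gives $s=\lr{m_k}\cdot\Theta^k(y)$ under \eqref{eq:thom}.
By Theorem~\ref{thm:A}, the cocycle $\lr{m_k}$ is universal, so $s$ is the universal $\Theta^k$-structure.

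Now let $E$ be even, and write $X=\MU\lr{2k}_A$ and $Q=\pi_0^A(\MUP_A\otimes X)$.
By Theorem~\ref{thm:universal} and \eqref{eq:thom}, the module $\MUP_A\otimes X$ is flat.
So is $\MUP_A\otimes X\otimes X$, and its $\pi_0^A$ is $Q\otimes_{L_A}Q$.
Lemma~\ref{lem:UCT} identifies maps $X\to E$ with linear maps $Q\to E_0^A$, and maps $X\otimes X\to E$ with bilinear maps.
Therefore a map $X\to E$ is unital and multiplicative up to homotopy exactly when $Q\to E_0^A$ is a map of $L_A$-algebras.
These correspond to $E_0^A$-algebra maps $E_0^A(X)\to E_0^A$, and hence to $\Theta^k$-structures over $E_0^A$.
The bijection sends a ring map to its restriction to $X_k$, so it is natural in $E$.
\end{proof}

\end{document}
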